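\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}_{\mathrm{BD}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\dev}{\mathrm{D}}
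\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\Var}{\mathrm{Var}_{\mathcal{R}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}

\begin{document}
\title[From thermoviscoplasticity to perfect plasticity]
{From thermoviscoplasticity to perfect plasticity\\ via a relative energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Rossi's theorem that, under slower and slower loading,
weak energy solutions of a thermoviscoplastic system converge to a global energetic
solution of the Prandtl--Reuss model, coupled with a spatially constant temperature.
We determine the limit stress beforehand, from a variational inequality in $L^2$, and
compare the viscous solutions with it. A single identity then yields the uniform
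convergence of the elastic strains and of the dissipated energy, from which the other
assertions follow directly.

The argument makes no reference to the way the viscous solutions are constructed. It
uses fewer conditions on the data than the original one, and gives stronger convergences.
\end{abstract}
\maketitle

\section{\bf Introduction}
Rate-independent models describe bodies that are loaded so slowly that inertia and
viscosity can be ignored. To justify such a model, one has to recover it from a dynamic
one as the loading rate tends to zero. For plasticity with hardening this was done by
\textsc{Mielke, Petrov \& Martins} \cite{MPM}; see also \cite{RSS} for abstract systems.
Without hardening the plastic strain may concentrate, and in the limit it is only a
measure. This case was settled by \textsc{Dal Maso \& Scala} \cite{DMS}, within the
energetic formulation of perfect plasticity from \cite{DDM}.

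\textsc{Rossi} \cite[Thm.~3]{Ros} extended their result to heterogeneous, heat-conducting
materials. The purpose of this paper is to give \textbf{a simpler proof of her theorem}.
The theorem concerns a given family of viscous solutions. The existence results
\cite[Thms.~1, 2]{Ros} for fixed viscosity are neither used nor reproved here.

\subsection{The thermoviscoplastic system}
The unknowns are the temperature $\teta$, the displacement $u$, and the elastic and
plastic strains $e$ and $p$. In the slow time scale, with $\eps>0$ the loading rate and
$\beta>\frac12$, the system of \cite[Sec.~6]{Ros} in $Q:=(0,T)\times\Omega$ is
\begin{subequations}\label{PDE}
\begin{align}
&\dot\teta-\tfrac1\eps\operatorname{div}(\kappa(\teta)\nabla\teta)
 =\tfrac1\eps H_\eps+\mathrm R(x,\dot p)+\eps|\dot p|^2+\eps\,\bbD\dot e:\dot e
  -\eps^\beta\teta\,\bbB:\dot e,\label{heat}\\
&\rho\eps^2\ddot u-\operatorname{div}\sigma=F_\eps,\qquad
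 \sigma=\eps\bbD\dot e+\bbC e-\eps^\beta\teta\,\bbB,\qquad E(u)=e+p,\\
&\partial_{\dot p}\mathrm R(x,\dot p)+\eps\dot p\ni\sigma_\dev .
\end{align}
\end{subequations}
A displacement $w_\eps$ is prescribed on $\Gamma_\Dir$, a traction $g_\eps$ on
$\Gamma_\Neu$, and a heat flux $h_\eps$ on $\partial\Omega$.

\subsection{The passage to perfect plasticity}
The proof in \cite{Ros} extracts weak limits and then works out their properties.
Kinematic admissibility is obtained through Young measures with values in a Banach space.
Stability and two energy inequalities are proved at almost all times, and a theorem from
\cite{DMS} extends them to all times and provides absolute continuity. Strong convergence
comes last, from a $\limsup$ argument. We avoid this chain by treating the three main
difficulties as follows.
\begin{description}
\item[(1)] \emph{Identifying the limit.} Up to a known shift, the Prandtl--Reuss stress
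solves a variational inequality on a fixed convex subset of $L^2$, in which neither $u$
nor $p$ appears. We solve it first, and write the mechanical energy balance
\emph{relative to its solution} (Lemma \ref{l:rel}). This shows at once that $e_\eps$
converges uniformly in time, that the viscous dissipation vanishes, and that the plastic
dissipation tends to an explicit absolutely continuous function. The limits of $p_\eps$,
$u_\eps$, and $\teta_\eps$ are then read off.
\item[(2)] \emph{Thermal expansion.} The coupling term carries the small factor
$\eps^{\beta-1/2}$. A continuity argument therefore closes the a priori estimates,
without the total energy balance or Gronwall's lemma.
\item[(3)] \emph{The heat equation.} The bound on $\nabla\teta_\eps$ calls for a
nonlinear test function, which is not admissible. For this reason the estimates in
\cite[Sec.~6.1]{Ros} are derived for the solutions generated by a time discretization
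scheme. We regularize the test function by an obstacle problem. This removes the scheme
from the proof and covers \emph{every} weak energy solution.
\end{description}

Several ingredients are classical. The formulation of plasticity in terms of the stress
goes back to \textsc{Moreau} (cf.\ \cite{Mor}), \textsc{Johnson} \cite{Joh}, and
\textsc{Suquet} \cite{Suq}. Relative energies are a standard tool in stability theory
\cite{Daf}, and dynamic and quasistatic solutions are compared directly in \cite{MPM}.
That perfect plasticity becomes easier once time regularity is known in advance was
observed, for the incremental scheme, in \cite{Sol2}. In \textbf{(3)} we combine the
truncation estimates of \cite{BG} with the convexity argument in time of \cite{AL}; the
regularization is suggested by the $H^{-1}$ theory of \cite{Bre}. The closest earlier
works remain \cite{DMS,Ros}.

\paragraph{\bf Plan of the paper.}
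\underline{Section \ref{s:2}} contains the assumptions, the statement, and the
time-independent facts that we quote. The relative energy identity and the a priori
estimates are derived in \underline{Section \ref{s:3}}, and the theorem is proved in
\underline{Section \ref{s:4}}. Two auxiliary lemmas are proved in the Appendix.

\begin{notation}[General notation]
$\mathbb M_{\rm sym}$ and $\mathbb M_\dev$ are the symmetric and the symmetric trace-free
$(d{\times}d)$-matrices, $\xi_\dev$ is the deviatoric part of $\xi$, and $E(u)$ is the
symmetric gradient of $u$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar
product and the norm of $L^2(\Omega)$, and $[\phi]_s^t:=\phi(t)-\phi(s)$. We set
\[
\bfL:=L^2(\Omega;\mathbb M_{\rm sym}),\qquad \bfL_\dev:=L^2(\Omega;\mathbb M_\dev),\qquad
V:=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma_\Dir\}.
\]
$\BD$ is the space of functions of bounded deformation in $\Omega$, and
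$\bfM=\mathrm C_0(\Omega\cup\Gamma_\Dir;\mathbb M_\dev)^*$ is the space of bounded
$\mathbb M_\dev$-valued measures on $\Omega\cup\Gamma_\Dir$. The parameter $\eps$ is
always small, and the constants $C$ depend neither on $\eps$ nor on $t$.
\end{notation}

\section{\bf Setup and main result}\label{s:2}
\subsection{Setup}\label{ss:setup}
All the conditions below are among, or follow from, those of \cite[Thm.~3]{Ros}.

\paragraph{\em The reference configuration.}
$\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $\mathrm C^2$ with outer
normal $\nu$. Its boundary is the disjoint union of two relatively open sets
$\Gamma_\Dir\neq\emptyset$ and $\Gamma_\Neu$ and of their common relative boundary, which
is also of class $\mathrm C^2$. We set $m:=2+\frac2d$.

\paragraph{\em The material coefficients.}
We fix $\rho>0$, $\beta>\frac12$, and $\bbB\in L^\infty(\Omega;\mathbb M_{\rm sym})$. The
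tensors $\bbC,\bbD\in L^\infty(\Omega;\mathrm{Lin}(\mathbb M_{\rm sym}))$ are symmetric
and uniformly positive definite. The function $\kappa$ is continuous on $(0,\infty)$, with
\begin{equation}\label{hyp-k}\tag{2.$\kappa$}
c_0(1+\teta^\mu)\le\kappa(\teta)\le c_1(1+\teta^\mu),\qquad c_0,c_1>0,\qquad 1<\mu<m-1 .
\end{equation}

\paragraph{\em The plastic dissipation.}
$K:\Omega\cup\Gamma_\Dir\rightrightarrows\mathbb M_\dev$ is a continuous multifunction
with compact convex values, and $B_{c_r}(0)\subset K(x)\subset B_{C_R}(0)$ for some
$0<c_r<C_R$. We set
\[
\mathrm R(x,q):=\max_{\zeta\in K(x)}\zeta:q,\qquad
\calR(q):=\int_{\Omega\cup\Gamma_\Dir}\mathrm R\Big(x,\frac{\dd q}{\dd|q|}\Big)\dd|q|
\ \ge\ c_r\|q\|_\bfM\quad\text{for }q\in\bfM .
\]
$\Var(p;[s,t])$ is the supremum of $\sum_i\calR(p(t_i)-p(t_{i-1}))$ over the partitions
of $[s,t]$.

\paragraph{\em External heat sources.}
The functions $H_\eps$ and $h_\eps$ are nonnegative and, as $\eps\downarrow0$,
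\begin{equation}\label{hyp-H}\tag{2.H}
\tfrac1\eps H_\eps\weakto\mathsf H\ \text{ in }L^1(Q),\qquad
\tfrac1\eps h_\eps\weakto\mathsf h\ \text{ in }L^1((0,T)\times\partial\Omega).
\end{equation}

\paragraph{\em Body force and traction.}
By the safe load condition, the forces $(F_\eps,g_\eps)$ act on $v\in V$ as
$(\varrho_\eps(t),E(v))$ for some stress field $\varrho_\eps$. We assume
\begin{equation}\label{hyp-L}\tag{2.L}
\varrho_\eps\to\varrho\ \text{ in }W^{1,1}(0,T;\bfL),\qquad
\eps^{-1/2}\|(\varrho_\eps)_\dev\|_{L^2(Q)}\to0 ,
\end{equation}
so that $\varrho_\dev=0$. The field $\varrho$ corresponds to limit forces
$F\in\AC([0,T];L^d(\Omega;\R^d))$ and $g\in\AC([0,T];L^\infty(\Gamma_\Neu;\R^d))$. That
is, the functional
\[
\langle\calL(t),v\rangle:=\int_\Omega F(t)\cdot v\dd x+\int_{\Gamma_\Neu}g(t)\cdot v\dd S,
\qquad v\in\BD,
\]
equals $(\varrho(t),E(v))$ for $v\in V$. Its weak$^*$ derivative $\dot\calL(t)$ exists
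for a.a.\ $t$, cf.\ \cite[Rmk.~4.1]{DDM}.

\paragraph{\em Dirichlet loading.}
The functions $w_\eps\in W^{2,1}(0,T;H^1(\Omega;\R^d))\cap H^2(0,T;L^2(\Omega;\R^d))$
satisfy
\begin{equation}\label{hyp-W}\tag{2.W}
w_\eps\to w\ \text{ in }H^1(0,T;H^1(\Omega;\R^d)),\qquad
\eps\|\dot w_\eps\|_{W^{1,1}(0,T;H^1(\Omega))}\le C .
\end{equation}

\paragraph{\em Cauchy data.}
For some constant $\teta_*>0$,
\begin{equation}\label{hyp-0}\tag{2.I}
\begin{gathered}
\teta_\eps^0\ge\teta_*,\qquad \teta_\eps^0\weakto\teta_0\text{ in }L^1(\Omega),\qquad
\eps\|\dot u_\eps^0\|\to0,\\
u_\eps^0\weaksto u_0\text{ in }\BD,\qquad e_\eps^0\to e_0\text{ in }\bfL,\qquad
p_\eps^0\weaksto p_0\text{ in }\bfM .
\end{gathered}
\end{equation}

\subsection{Weak solvability concepts}
From the definition of weak energy solution in \cite{Ros} we retain only the properties
that we use.

\begin{definition}[Weak energy solutions]
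A \emph{weak energy solution} of \eqref{PDE} is a quadruple
$(\teta_\eps,u_\eps,e_\eps,p_\eps)$ with
\begin{gather*}
0<\teta_\eps\in L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^1(\Omega)),\qquad
\kappa(\teta_\eps)\nabla\teta_\eps\in L^1(Q;\R^d),\\
u_\eps-w_\eps\in H^1(0,T;V),\quad \ddot u_\eps\in L^2(0,T;V^*),\quad
e_\eps\in H^1(0,T;\bfL),\quad p_\eps\in H^1(0,T;\bfL_\dev),
\end{gather*}
which takes the Cauchy data $(\teta^0_\eps,u^0_\eps,\dot u^0_\eps,e^0_\eps,p^0_\eps)$,
satisfies $E(u_\eps)=e_\eps+p_\eps$ and, with
$\sigma_\eps:=\eps\bbD\dot e_\eps+\bbC e_\eps-\eps^\beta\teta_\eps\bbB$, complies with
\begin{itemize}
\item[-] the \emph{momentum balance}
\begin{equation}\label{mom}
\rho\eps^2\langle\ddot u_\eps,v\rangle+(\sigma_\eps-\varrho_\eps,E(v))=0
\qquad\text{for all }v\in V,\text{ a.e.\ in }(0,T);
\end{equation}
\item[-] the \emph{flow rule}
\begin{equation}\label{flow}
(\sigma_\eps)_\dev-\eps\dot p_\eps\in K(x),\qquad
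\sigma_\eps:\dot p_\eps=\mathrm R(x,\dot p_\eps)+\eps|\dot p_\eps|^2\qquad\text{a.e.\ in }Q;
\end{equation}
\item[-] the \emph{heat equation}: with $f_\eps\in L^1(Q)$ the right-hand side of
\eqref{heat},
\begin{equation}\label{wheat}
\Big[\int_\Omega\teta_\eps\varphi\dd x\Big]_s^t
+\frac1\eps\int_s^t\!\!\int_\Omega\kappa(\teta_\eps)\nabla\teta_\eps\cdot\nabla\varphi\dd x\dd r
=\int_s^t\Big(\int_\Omega f_\eps\varphi\dd x
+\frac1\eps\int_{\partial\Omega}h_\eps\varphi\dd S\Big)\dd r
\end{equation}
for all $s\le t$ in a set of full measure containing $0$, and all
$\varphi\in W^{1,\infty}(\Omega)$.
\end{itemize}
\end{definition}

For $z\in H^1(\Omega;\R^d)$, let $\calA(z)$ be the set of
$(u,e,p)\in\BD\times\bfL\times\bfM$ with $E(u)=e+p$ in $\Omega$ and
$p=(z-u)\odot\nu\,\mathcal H^{d-1}$ on $\Gamma_\Dir$. Let $\calQ(e):=\frac12(\bbC e,e)$.

\begin{definition}[Global energetic solutions]
A map $(u,e,p):[0,T]\to\BD\times\bfL\times\bfM$ of bounded variation, starting from
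$(u_0,e_0,p_0)$, is a \emph{global energetic solution} of the perfectly plastic system if
for every $t\in[0,T]$ we have $(u(t),e(t),p(t))\in\calA(w(t))$ and
\begin{gather}
\calQ(e(t))\le\calQ(\tilde e)+\calR(\tilde p-p(t))-\langle\calL(t),\tilde u-u(t)\rangle
\quad\text{for all }(\tilde u,\tilde e,\tilde p)\in\calA(w(t)),\label{S}\tag{S}\\
\calQ(e(t))+\Var(p;[0,t])=\calQ(e_0)+\calW(t),\label{E}\tag{E}
\end{gather}
where the work of the external loadings is
\[
\calW(t):=\big[\langle\calL,u\rangle\big]_0^t+\int_0^t\Big((\bbC e,E(\dot w))
-\langle\calL,\dot w\rangle-\langle\dot\calL,u\rangle\Big)\dd r .
\]
\end{definition}

\subsection{The convergence result}
\begin{maintheorem}\label{main}
Assume the conditions of Section \ref{ss:setup}, and let $(u_0,e_0,p_0)$ fulfill
\eqref{S} at $t=0$. Let $(\teta_\eps,u_\eps,e_\eps,p_\eps)_\eps$ be any family of weak
energy solutions. Then there exist $\Theta\in\AC([0,T])$ and $e\in\AC([0,T];\bfL)$ and,
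for every sequence $\eps_k\downarrow0$, a (not relabeled) subsequence and functions
$u\in\AC([0,T];\BD)$, $p\in\AC([0,T];\bfM)$, such that
\begin{enumerate}
\item the following convergences hold:
\begin{gather}
\teta_\eps\to\Theta\ \text{ in }L^m(Q),\qquad e_\eps\to e\ \text{ in }\mathrm C^0([0,T];\bfL)
\qquad\text{as }\eps\downarrow0,\label{cv1}\\
u_{\eps_k}(t)\weaksto u(t)\ \text{ in }\BD,\qquad p_{\eps_k}(t)\weaksto p(t)\ \text{ in }\bfM
\qquad\text{for every }t\in[0,T];\label{cv2}
\end{gather}
\item the spatially constant temperature $\Theta$ satisfies $\Theta\ge\teta_*$;
\item $(u,e,p)$ is a global energetic solution of the perfectly plastic system;
\item with $\mathcal S(t):=\int_0^t\big(\int_\Omega\mathsf H\dd x
+\int_{\partial\Omega}\mathsf h\dd S\big)\dd r$, for all $0\le s\le t\le T$ we have
\begin{align}
|\Omega|\,\Theta(t)+\calQ(e(t))&=\int_\Omega\teta_0\dd x+\calQ(e_0)+\mathcal S(t)+\calW(t),
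\label{total}\\
|\Omega|\,(\Theta(t)-\Theta(s))&=\Var(p;[s,t])+\mathcal S(t)-\mathcal S(s).\label{thermal}
\end{align}
\end{enumerate}
\end{maintheorem}

\begin{remark}
Theorem \ref{main} contains \cite[Thm.~3]{Ros}. There the temperatures converge weakly in
$L^m(Q)$ (note that $m=3$ if $d=2$ and $m=\frac83$ if $d=3$), while the convergence of
$u_{\eps_k}(t)$ and $e_{\eps_k}(t)$ and the balances \eqref{total}--\eqref{thermal} hold
at almost all times. We do not use the bounds required there for
$\eps^{-1}(\varrho_\eps)_\dev$ and $\eps^{1/2}E(\dot w_\eps)$ in
$L^1(0,T;L^\infty(\Omega))$, nor the invariance of $\mathbb M_\dev$ under $\bbC$. The
second condition in \eqref{hyp-L} replaces
$\|(\varrho_\eps)_\dev\|_{W^{1,1}(0,T;\bfL)}\le C\eps$.
\end{remark}

\subsection{Preliminary results}
We quote the following facts, none of which involves time. The first four are also used in
\cite{Ros}.
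\begin{itemize}
\item[(F1)] Every $(u,e,p)\in\calA(z)$ satisfies
$\|u\|_\BD\le C(\|z\|_{H^1}+\|e\|+\|p\|_\bfM)$, by the Poincar\'e inequality in $\BD$.
Bounded sequences in $\BD$ have weakly$^*$ convergent subsequences. The relation
$(u,e,p)\in\calA(z)$ is preserved along sequences $(u_k,e_k,p_k,z_k)$ converging
weakly$^*$ in $\BD\times\bfL\times\bfM\times H^1$. See \cite[Sec.~2 and Lemma 2.1]{DDM}.
\item[(F2)] $\calR$ is sequentially weakly$^*$ lower semicontinuous on $\bfM$
(Reshetnyak's theorem, \cite[Thm.~2.38]{AFP}).
\item[(F3)] Let $\sigma\in\bfL$ with $\sigma_\dev(x)\in K(x)$ a.e., and let
$\Lambda(v)=\int_\Omega \tilde F\cdot v\dd x+\int_{\Gamma_\Neu}\tilde g\cdot v\dd S$ with
$\tilde F\in L^d$ and $\tilde g\in L^\infty$. If $\Lambda(v)=(\sigma,E(v))$ for all
$v\in V$, then
\[
\Lambda(v)\le(\sigma,\eta)+\calR(q)\qquad\text{for all }(v,\eta,q)\in\calA(0).
\]
This is the integration by parts formula \cite[Prop.~2.2]{DDM} for the stress-strain
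pairing of \cite{KT}, together with the bound of this pairing by $\calR$, proved for
continuous $K$ in \cite{Sol} (cf.\ Thm.~3.10 therein).
\item[(F4)] If $z\in H^1(\Omega)$ has mean value $\bar z$, then
$\|z-\bar z\|_{L^m}^m\le C\|\nabla z\|^2\|z\|_{L^1}^{2/d}$ (Gagliardo--Nirenberg).
\item[(F5)] If $\varphi\in H^1(\Omega)$ and $a\in L^6(\Omega)$ satisfy
$(\nabla\varphi,\nabla\psi)=(a,\psi)$ for all $\psi\in H^1(\Omega)$, then
$\varphi\in W^{2,6}(\Omega)\subset\mathrm C^1(\overline\Omega)$, see \cite[Sec.~2.4]{Gri}.
\end{itemize}

\section{\bf The relative energy identity and a priori estimates}\label{s:3}
\subsection{The relative energy identity}
The admissible self-equilibrated stresses form the closed convex set
\[
\Sigma:=\{\tau\in\bfL:\ \tau_\dev(x)\in K(x)\text{ a.e.\ in }\Omega,\quad
(\tau,E(v))=0\text{ for all }v\in V\},
\]
which contains $0$. Given $\tau\in W^{1,1}(0,T;\bfL)$ with values in $\Sigma$, we set
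\[
\xi_\eps:=\bbC e_\eps-\varrho_\eps-\tau,\qquad
n_\eps:=E(\dot w_\eps)-\bbC^{-1}(\dot\varrho_\eps+\dot\tau),
\]
and introduce the \emph{relative energy}, dissipation included:
\begin{equation}\label{G}
\begin{aligned}
\calG_\eps^\tau(t):={}&\frac{\rho\eps^2}2\|\dot u_\eps(t)\|^2
+\frac12(\bbC^{-1}\xi_\eps(t),\xi_\eps(t))\\
&+\eps\int_0^t\big((\bbD\dot e_\eps,\dot e_\eps)+\|\dot p_\eps\|^2\big)\dd r
+\int_0^t\big(\calR(\dot p_\eps)-(\tau,\dot p_\eps)\big)\dd r .
\end{aligned}
\end{equation}
All four terms are nonnegative, the last one because $\tau_\dev\in K$.

\begin{lemma}[Relative energy identity]\label{l:rel}
For every $t\in[0,T]$,
\begin{equation}\label{rel}
\calG_\eps^\tau(t)=\calG_\eps^\tau(0)+\int_0^t(\xi_\eps,n_\eps)\dd r
+I_\eps[\dot w_\eps](t)+\int_0^t b_\eps\dd r,
\end{equation}
where
\begin{align*}
I_\eps[z](t)&:=\rho\eps^2\Big(\big[(\dot u_\eps,z)\big]_0^t-\int_0^t(\dot u_\eps,\dot z)\dd r\Big),\\
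b_\eps&:=\eps(\bbD\dot e_\eps,E(\dot w_\eps))
+\eps^\beta(\teta_\eps\bbB,\dot e_\eps-E(\dot w_\eps))+((\varrho_\eps)_\dev,\dot p_\eps).
\end{align*}
\end{lemma}
\begin{proof}
We test \eqref{mom} by $v=\dot u_\eps-\dot w_\eps\in L^2(0,T;V)\cap H^1(0,T;V^*)$ and
subtract $(\tau,E(v))=0$:
\[
\rho\eps^2\langle\ddot u_\eps,v\rangle
+(\sigma_\eps-\varrho_\eps-\tau,\dot e_\eps-E(\dot w_\eps))
+(\sigma_\eps-\varrho_\eps-\tau,\dot p_\eps)=0 .
\]
We have $\sigma_\eps-\varrho_\eps-\tau=\xi_\eps+\eps\bbD\dot e_\eps-\eps^\beta\teta_\eps\bbB$
and $\dot e_\eps-E(\dot w_\eps)=\bbC^{-1}\dot\xi_\eps-n_\eps$. Hence, by \eqref{flow},
the last two terms add up to
\[
(\bbC^{-1}\dot\xi_\eps,\xi_\eps)-(\xi_\eps,n_\eps)+\eps(\bbD\dot e_\eps,\dot e_\eps)
+\eps\|\dot p_\eps\|^2+\calR(\dot p_\eps)-(\tau,\dot p_\eps)-b_\eps .
\]
It remains to integrate in time, using
\[
\rho\eps^2\int_0^t\langle\ddot u_\eps,v\rangle\dd r
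=\rho\eps^2\Big(\big[\tfrac12\|v\|^2\big]_0^t+\int_0^t(\ddot w_\eps,v)\dd r\Big)
=\Big[\frac{\rho\eps^2}2\|\dot u_\eps\|^2\Big]_0^t-I_\eps[\dot w_\eps](t).\qedhere
\]
\end{proof}
\noindent From the definition of $I_\eps$ we also get
\begin{equation}\label{I-bound}
|I_\eps[z](t)|\le C\,\max_{[0,t]}\|\eps\dot u_\eps\|\cdot\eps\|z\|_{W^{1,1}(0,T;L^2(\Omega))}.
\end{equation}

\subsection{A priori estimates}
The temperature is controlled by the $L^1$-norm of the data of the heat equation,
\[
N_\eps(t):=\|\teta_\eps^0\|_{L^1(\Omega)}+\int_0^t\Big(\|f_\eps\|_{L^1(\Omega)}
+\tfrac1\eps\|h_\eps\|_{L^1(\partial\Omega)}\Big)\dd r .
\]
\begin{lemma}\label{l:heat}
Every weak energy solution satisfies, for all $t\in(0,T]$,
\[
\|\teta_\eps\|_{L^\infty(0,t;L^1(\Omega))}\le N_\eps(t),\qquad
\int_0^t\|\nabla\teta_\eps\|^2\dd r\le C\eps N_\eps(t).
\]
\end{lemma}
\noindent The first bound is \eqref{wheat} with $\varphi=1$. Formally, the second one
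follows by testing with $\int_0^{\teta_\eps}\!\dd s/\kappa(s)$, which is bounded since
$\mu>1$. The rigorous proof is in Section \ref{ss:A1}.

\begin{proposition}[A priori estimates]\label{p:apriori}
For all sufficiently small $\eps$,
\begin{equation}\label{apriori}
\max_{[0,T]}\calG^0_\eps+\|\teta_\eps\|_{L^\infty(0,T;L^1(\Omega))}
+\|\teta_\eps\|_{L^2(Q)}+\eps^{-1/2}\|\nabla\teta_\eps\|_{L^2(Q)}\le C .
\end{equation}
Moreover, $b_\eps\to0$ in $L^1(0,T)$.
\end{proposition}
\begin{proof}
Set $X(t):=\max_{[0,t]}(\calG_\eps^0)^{1/2}$ and
$Y(t):=\|\teta_\eps\|_{L^2((0,t)\times\Omega)}$. The numbers
\[
\gamma_\eps:=\eps^{\beta-1/2},\qquad
\omega_\eps:=\eps^{1/2}+\eps^{-1/2}\|(\varrho_\eps)_\dev\|_{L^2(Q)}
\]
tend to $0$.

\noindent\textbf{First a priori estimate:} The norms of $\dot e_\eps$ and $\dot p_\eps$
in $L^2((0,t)\times\Omega)$ are at most $C\eps^{-1/2}X(t)$. Therefore
\begin{equation}\label{b-bound}
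\int_0^t|b_\eps|\dd r\le C\,(\omega_\eps+\gamma_\eps Y(t))\,(1+X(t)).
\end{equation}
Take $\tau=0$ in \eqref{rel}. The other terms on its right-hand side are at most
$C(1+X(t))$, by \eqref{hyp-0}, \eqref{I-bound}, \eqref{hyp-W}, and the boundedness of
$n_\eps$ in $L^1(0,T;\bfL)$. Thus $X^2\le C(1+X)(1+\gamma_\eps Y)$, whence
\begin{equation}\label{X}
X\le C(1+\gamma_\eps Y)\qquad\text{on }[0,T].
\end{equation}

\noindent\textbf{Second a priori estimate:} The definition of $f_\eps$, together with
\eqref{hyp-H}, \eqref{hyp-0}, and \eqref{X}, gives
\begin{equation}\label{N}
N_\eps\le C(1+X^2+\gamma_\eps XY)\le C(1+\gamma_\eps^2Y^2).
\end{equation}
By Lemma \ref{l:heat} and Poincar\'e's inequality, $Y\le C(1+N_\eps)$. Hence
$Y\le C_*(1+\gamma_\eps^2Y^2)$ on $[0,T]$, with $C_*$ independent of $\eps$. As soon as
$2C_*\gamma_\eps<1$, this inequality excludes the value $Y=2C_*$. Since $Y$ is continuous
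and $Y(0)=0$, we get $Y(T)<2C_*$. All the claims now follow from
\eqref{b-bound}--\eqref{N} and Lemma \ref{l:heat}.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{s:4}
The comparison stress is provided by the simplest case of Moreau's sweeping process
\cite{Mor}. For completeness, the classical proof is recalled in Section \ref{ss:A2}.
\begin{lemma}\label{l:sweep}
Let $\Sigma$ be a closed convex subset of a separable Hilbert space $\mathbf X$, let
$\tau_0\in\Sigma$, and let $\ell\in L^1(0,T;\mathbf X)$. Then there exists
$\tau\in W^{1,1}(0,T;\mathbf X)$ with values in $\Sigma$ such that $\tau(0)=\tau_0$ and,
for a.a.\ $t$,
\[
(\ell(t)-\dot\tau(t),\zeta-\tau(t))_{\mathbf X}\le0\qquad\text{for all }\zeta\in\Sigma .
\]
\end{lemma}

\noindent\emph{Step $0$: the limit stress.}
By (F1), $(u_0,e_0,p_0)\in\calA(w(0))$. Let $\tau_0:=\bbC e_0-\varrho(0)$. For $v\in V$
and $q\in\bfL_\dev$ we insert $(u_0,e_0,p_0)+s(v,E(v)-q,q)$ into \eqref{S} at $t=0$,
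divide by $s$, and let $s\downarrow0$. This gives $(\tau_0,E(v)-q)+\calR(q)\ge0$.
Choosing first $q=0$ and then $v=0$, we see that $\tau_0\in\Sigma$.

We apply Lemma \ref{l:sweep} in $\bfL$, with the scalar product
$(\bbC^{-1}\cdot,\cdot)$ and $\ell=\bbC E(\dot w)-\dot\varrho$. From now on $\tau$ is the
resulting function, and we \emph{define}
\[
e:=\bbC^{-1}(\varrho+\tau),\qquad n:=E(\dot w)-\dot e,\qquad
\mathcal D(t):=\int_0^t(\tau,n)\dd r .
\]
Then $e$ and $\mathcal D$ are absolutely continuous, $e(0)=e_0$, $n_\eps\to n$ in
$L^1(0,T;\bfL)$, and for a.a.\ $t$
\begin{equation}\label{VI}
(n(t),\zeta-\tau(t))\le0\qquad\text{for all }\zeta\in\Sigma .
\end{equation}

\medskip\noindent\emph{Step $1$: the relative energy vanishes.}
We claim that
\begin{equation}\label{key}
\max_{[0,T]}\calG_\eps^\tau\to0\qquad\text{as }\eps\downarrow0 .
\end{equation}
It suffices to prove this along a subsequence of any vanishing sequence. By
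\eqref{apriori} we may thus suppose that $\xi_\eps\weaksto\xi$ in $L^\infty(0,T;\bfL)$.
In \eqref{rel} we have $\calG^\tau_\eps(0)\to0$ by \eqref{hyp-0} and \eqref{hyp-L}, and
$b_\eps\to0$ in $L^1(0,T)$. For the two remaining terms we use that weak convergence in
$L^1(0,T)$ implies uniform convergence of the primitives.

By \eqref{apriori}, the functions $\eps\dot e_\eps$, $\eps\dot p_\eps$, and
$\eps^\beta\teta_\eps$ tend to $0$ in $L^2(Q)$. Hence
$\sigma_\eps-\varrho_\eps\weakto\xi+\tau$ in $L^2(0,T;\bfL)$. By \eqref{mom},
$\eps^2\ddot u_\eps$ is then bounded in $L^2(0,T;V^*)$. Since $\eps^2\dot u_\eps\to0$ in
$L^2(Q)$, it follows that
\begin{equation}\label{acc}
\eps^2\ddot u_\eps\weakto0\qquad\text{in }L^2(0,T;V^*).
\end{equation}
We pass to the weak limit in \eqref{mom} and in the convex constraint in \eqref{flow}. As
$\varrho_\dev=0$, we find that $\xi(t)+\tau(t)\in\Sigma$ for a.a.\ $t$. So \eqref{VI}
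yields, uniformly in $t$,
\[
\int_0^t(\xi_\eps,n_\eps)\dd r\to\int_0^t(\xi,n)\dd r\le0 .
\]

As for the inertial term, let $\chi\in\mathrm C_{\rm c}^\infty(\Omega)$. Then
$\chi\dot w_\eps\to\chi\dot w$ in $L^2(0,T;V)$, and by \eqref{acc}
\[
I_\eps[\chi\dot w_\eps](t)=\rho\int_0^t\langle\eps^2\ddot u_\eps,\chi\dot w_\eps\rangle\dd r\to0
\qquad\text{uniformly in }t .
\]
On the other hand, \eqref{I-bound}, \eqref{apriori}, \eqref{hyp-W}, and the embedding
$H^1(\Omega)\subset L^6(\Omega)$ give
$|I_\eps[(1-\chi)\dot w_\eps]|\le C\|1-\chi\|_{L^3(\Omega)}$, with $C$ independent of
$\chi$. This bound can be made arbitrarily small. Hence $I_\eps[\dot w_\eps]\to0$
uniformly, and \eqref{key} is proved.

Each of the four terms in \eqref{G} therefore tends to $0$ uniformly. In particular,
\begin{equation}\label{strong}
e_\eps\to e\ \text{ in }\mathrm C^0([0,T];\bfL),\qquad
\eps^{1/2}\dot e_\eps\to0,\quad\eps^{1/2}\dot p_\eps\to0\ \text{ in }L^2(0,T;\bfL).
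\end{equation}
Moreover, $(\tau,\dot p_\eps)=(\tau,E(\dot w_\eps)-\dot e_\eps)$ because $\tau$ takes
values in $\Sigma$. Integrating by parts in time and using \eqref{strong}, we get
$\int_0^t(\tau,\dot p_\eps)\dd r\to\mathcal D(t)$ uniformly. The last term in \eqref{G}
then shows that
\begin{equation}\label{diss}
\mathcal D_\eps(t):=\int_0^t\calR(\dot p_\eps)\dd r\to\mathcal D(t)\qquad
\text{uniformly on }[0,T].
\end{equation}

\medskip\noindent\emph{Step $2$: ad the convergences \eqref{cv2} and absolute continuity.}
For $s\le t$ we have
\[
c_r\|p_\eps(t)-p_\eps(s)\|_\bfM\le\calR(p_\eps(t)-p_\eps(s))
\le\mathcal D_\eps(t)-\mathcal D_\eps(s).
\]
By \eqref{diss} and \eqref{hyp-0}, the maps $p_{\eps_k}:[0,T]\to\bfM$ are equicontinuous
and equibounded. Balls of $\bfM$ are weakly$^*$ compact and metrizable, so the
Arzel\`a--Ascoli theorem gives a subsequence with $p_{\eps_k}(t)\weaksto p(t)$ for all
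$t$. By (F2),
\begin{equation}\label{upper}
\calR(p(t)-p(s))\le\mathcal D(t)-\mathcal D(s)\qquad\text{for all }s\le t,
\end{equation}
and so $p\in\AC([0,T];\bfM)$.

Fix $t$. By (F1), $(u_{\eps_k}(t))_k$ is bounded in $\BD$, and each of its weak$^*$ limit
points $u(t)$ satisfies $(u(t),e(t),p(t))\in\calA(w(t))$. The difference $v$ of two limit
points fulfills $(v,0,0)\in\calA(0)$, and thus vanishes by the estimate in (F1). This
proves \eqref{cv2}, the kinematic admissibility, and the initial conditions. The same
estimate, applied to increments in time, yields $u\in\AC([0,T];\BD)$.

\medskip\noindent\emph{Step $3$: ad the stability condition \eqref{S}.}
Every competitor has the form $(u(t),e(t),p(t))+(v,\eta,q)$ with $(v,\eta,q)\in\calA(0)$.
By the convexity of $\calQ$ and by (F3) for the stress $\bbC e(t)=\varrho(t)+\tau(t)$,
\[
\calQ(e(t)+\eta)-\calQ(e(t))+\calR(q)\ge(\bbC e(t),\eta)+\calR(q)\ge\langle\calL(t),v\rangle .
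\]

\medskip\noindent\emph{Step $4$: ad the energy balance \eqref{E}.}
The triple $(u-w,e-E(w),p)$ takes values in the linear space $\calA(0)$. We apply (F3) to
its increment over $[s,t]$, with the stress $\tau(t)$ and $\Lambda=0$. Together with
\eqref{upper}, this gives
\[
\int_s^t(\tau(t),n(r))\dd r\le\calR(p(t)-p(s))\le\int_s^t(\tau(r),n(r))\dd r .
\]
We sum over partitions with vanishing mesh, as in the usual proof of the lower energy
estimate (cf.\ \cite{DDM}). Since $\tau$ is uniformly continuous and
$n\in L^1(0,T;\bfL)$, we obtain
\begin{equation}\label{var}
\Var(p;[s,t])=\mathcal D(t)-\mathcal D(s)\qquad\text{for all }s\le t .
\end{equation}

It remains to rewrite $\calW$. Since $\varrho_\dev=0$, (F3) applies to $\alpha\varrho(t)$
and $\alpha\calL(t)$ for every $\alpha\in\R$. Hence
$\langle\calL(t),v\rangle=(\varrho(t),\eta)$ for all $t$ and all $(v,\eta,q)\in\calA(0)$.
The same relation then links $\dot\calL(t)$ and $\dot\varrho(t)$ whenever both exist.
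Therefore
\begin{align*}
\calW(t)-\int_0^t(\bbC e,E(\dot w))\dd r
&=\big[\langle\calL,u-w\rangle\big]_0^t-\int_0^t\langle\dot\calL,u-w\rangle\dd r\\
&=\big[(\varrho,e-E(w))\big]_0^t-\int_0^t(\dot\varrho,e-E(w))\dd r=-\int_0^t(\varrho,n)\dd r .
\end{align*}
Thus $\calW(t)-[\calQ(e)]_0^t=\int_0^t(\bbC e-\varrho,n)\dd r=\mathcal D(t)$, which by
\eqref{var} is \eqref{E}.

\medskip\noindent\emph{Step $5$: the temperature.}
We define the absolutely continuous function $\Theta$ by
\[
|\Omega|\,\Theta(t):=\int_\Omega\teta_0\dd x+\mathcal D(t)+\mathcal S(t).
\]
Since $\teta_0\ge\teta_*$ and $\mathcal D,\mathcal S\ge0$, we have $\Theta\ge\teta_*$.
The balances \eqref{total} and \eqref{thermal} follow from \eqref{var} and \eqref{E}.

Let $\bar\teta_\eps(t)$ be the mean value of $\teta_\eps(t)$, and take $\varphi=1$ and
$s=0$ in \eqref{wheat}. By \eqref{strong} and \eqref{apriori}, the last three terms on
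the right-hand side of \eqref{heat} tend to $0$ in $L^1(Q)$. So \eqref{hyp-H},
\eqref{hyp-0}, and \eqref{diss} give $\bar\teta_\eps\to\Theta$ a.e.\ in $(0,T)$. As the
mean values are uniformly bounded, the convergence holds in $L^m(0,T)$. Finally, by (F4)
and \eqref{apriori},
\[
\|\teta_\eps-\bar\teta_\eps\|_{L^m(Q)}^m
\le C\|\nabla\teta_\eps\|_{L^2(Q)}^2\|\teta_\eps\|_{L^\infty(0,T;L^1(\Omega))}^{2/d}\le C\eps .
\]
This completes the proof of \eqref{cv1}, and of Theorem \ref{main}.\qed

\appendix
\section{Auxiliary results}
\subsection{Proof of Lemma \ref{l:heat}}\label{ss:A1}
Only the gradient bound is left to prove. We drop the index $\eps$ and take $t=T$; the
argument is the same on a shorter interval, and the constant will depend only on $c_0$
and $\mu$. Let $\hat\kappa(z):=\int_0^z\kappa(s)\dd s$ and $\Phi:=\hat\kappa(\teta)$. By
\eqref{hyp-k} and (F4), $0\le\Phi\le C(1+\teta^m)\in L^1(Q)$. Truncating $\teta$, we see
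that $\Phi\in L^1(0,T;W^{1,1}(\Omega))$, with $\nabla\Phi=\kappa(\teta)\nabla\teta$.

Fix $M,\lambda>0$. For $0\le z\in H^1(\Omega)$ we consider the obstacle problem
\[
J(z):=\max\Big\{(z,\varphi)-\tfrac12\|\varphi\|^2-\tfrac\lambda2\|\nabla\varphi\|^2:\
\varphi\in H^1(\Omega),\ 0\le\varphi\le M\Big\}.
\]
Its unique solution $\varphi_z$ is a projection onto a closed convex subset of
$H^1(\Omega)$, and so it depends continuously on $z$. Directly from the definition,
\begin{equation}\label{J}
0\le J(z)\le M\|z\|_{L^1},\qquad J(z)-J(z')\le(z-z',\varphi_z).
\end{equation}
For $0\le\varphi\le M$ we have $(z-\varphi)^2-(z-z\wedge M)^2\ge(\varphi-z\wedge M)^2$.
Thus comparison with the competitor $z\wedge M$ gives
\begin{equation}\label{approx}
\|\varphi_z-z\wedge M\|^2\le\lambda\|\nabla z\|^2 .
\end{equation}

\noindent\underline{\textbf{Claim $1$:}} \emph{We have
$\varphi_z\in\mathrm C^1(\overline\Omega)$ and, for all $\psi\in W^{1,1}(\Omega)$,}
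\begin{equation}\label{EL}
\int_\Omega\nabla\varphi_z\cdot\nabla\psi\dd x=\int_\Omega a_z\psi\dd x,\qquad
a_z:=\tfrac1\lambda(z-\varphi_z)\mathbf 1_{\{0<\varphi_z<M\}}\ge-\tfrac M\lambda .
\end{equation}
This is the classical regularity for the obstacle problem, cf.\ \cite{LS}. To prove it,
let $\psi\in H^1(\Omega)$ and $s\in\R$, and take as a competitor the truncation of
$\varphi_z+s\psi$ to $[0,M]$. It differs from $\varphi_z$ by at most $|s\psi|$, and
truncation does not increase the Dirichlet integral. Hence
\[
\tfrac\lambda2\|\nabla\varphi_z\|^2-\tfrac\lambda2\|\nabla(\varphi_z+s\psi)\|^2
\le|s|\int_\Omega(z+M)|\psi|\dd x .
\]
Letting $s\to0^\pm$ we get
$\lambda|(\nabla\varphi_z,\nabla\psi)|\le\|z+M\|_{L^6}\|\psi\|_{L^{6/5}}$. So (F5)
applies, with $a=-\Delta\varphi_z\in L^6(\Omega)$. On the open set $\{0<\varphi_z<M\}$
the Euler--Lagrange equation reads $\lambda a=z-\varphi_z$. On the sets $\{\varphi_z=0\}$
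and $\{\varphi_z=M\}$ we have $a=0$ a.e., since $\varphi_z\in W^{2,6}(\Omega)$. Thus
$a=a_z$, and \eqref{EL} extends by density to
$\psi\in W^{1,1}(\Omega)\subset L^{6/5}(\Omega)$.

\medskip\noindent\underline{\textbf{Claim $2$:}} \emph{Set
$\varphi(t):=\varphi_{\teta(t)}$ and $a(t):=a_{\teta(t)}$. Then
$\iint_Q\Phi\,a\dd x\dd t\le2\eps MN(T)$.}

Let $0<\delta<T$. For a.a.\ $t\in(\delta,T)$ we use \eqref{wheat} on $(t-\delta,t)$, with
the time-independent test function $\varphi(t)$. By \eqref{J} and \eqref{EL},
\[
J(\teta(t))-J(\teta(t-\delta))+\frac\delta\eps\int_\Omega\Phi_\delta(t)\,a(t)\dd x
\le M\big(N(t)-N(t-\delta)\big),\qquad
\Phi_\delta(t):=\frac1\delta\int_{t-\delta}^t\Phi\dd r .
\]
We integrate over $(\delta,T)$ and divide by $\delta$. Since $0\le J(\teta)\le MN(T)$ and
$0\le N\le N(T)$, we obtain $\iint_Q\Phi_\delta\,a\dd x\dd t\le2\eps MN(T)$, where
$\Phi_\delta:=0$ on $(0,\delta)$. Now $\Phi_\delta\to\Phi$ in $L^1(Q)$ as
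$\delta\downarrow0$, and a.e.\ along a sequence. The claim follows from Fatou's lemma,
applied to $\Phi_\delta\,(a+M/\lambda)\ge0$.

\medskip\noindent\underline{\textbf{Claim $3$:}} \emph{For every $M>0$,}
\begin{equation}\label{trunc}
\iint_{\{\teta<M\}}\kappa(\teta)|\nabla\teta|^2\dd x\dd t\le2\eps MN(T).
\end{equation}
As $\hat\kappa$ is increasing, the formula for $a$ shows that
$(\hat\kappa(\teta)-\hat\kappa(\varphi))\,a\ge0$. Let
$k(z):=\int_0^z\sqrt{\kappa(s)}\dd s$. By \eqref{EL} with $\psi=\hat\kappa(\varphi)$ and
by Claim $2$,
\[
\iint_Q|\nabla k(\varphi)|^2\dd x\dd t=\iint_Q\hat\kappa(\varphi)\,a\dd x\dd t
\le\iint_Q\Phi\,a\dd x\dd t\le2\eps MN(T).
\]
By \eqref{approx}, $k(\varphi)\to k(\teta\wedge M)$ in $L^2(Q)$ as $\lambda\downarrow0$.
Then \eqref{trunc} follows by lower semicontinuity.

\medskip
To conclude, we use \eqref{hyp-k} and \eqref{trunc}, with $M=1$ on $\{\teta<1\}$ and with
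$M=2^{j+1}$ on $\{2^j\le\teta<2^{j+1}\}$:
\[
c_0\iint_Q|\nabla\teta|^2\dd x\dd t\le2\eps N(T)\Big(1+\sum_{j\ge0}2^{j+1-j\mu}\Big).
\]
The series converges because $\mu>1$.\qed

\subsection{Proof of Lemma \ref{l:sweep}}\label{ss:A2}
The statement is invariant under the change of time
$t\mapsto t+\int_0^t\|\ell\|_{\mathbf X}\dd r$, so we may suppose that $\ell$ is bounded.
Let $P$ be the projection onto $\Sigma$, and let $\tau_j$ solve the Lipschitz ordinary
differential equation
\[
\dot\tau_j+\pi_j=\ell,\qquad\pi_j:=j(\tau_j-P\tau_j),\qquad\tau_j(0)=\tau_0 .
\]
Since $\int_0^T(\dot\tau_j,\pi_j)_{\mathbf X}\dd t
=\frac j2\operatorname{dist}^2(\tau_j(T),\Sigma)\ge0$, testing by $\pi_j$ gives
$\|\pi_j\|_{L^2(0,T;\mathbf X)}\le\|\ell\|_{L^2(0,T;\mathbf X)}$. Along a subsequence,
therefore, $\tau_j\weakto\tau$ in $H^1(0,T;\mathbf X)$ and $P\tau_j\weakto\tau$ in
$L^2(0,T;\mathbf X)$. In particular, $\tau(0)=\tau_0$ and $\tau$ takes values in
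$\Sigma$. For every $\tilde\tau\in L^2(0,T;\mathbf X)$ with values in $\Sigma$,
\[
\int_0^T(\ell-\dot\tau_j,\tilde\tau-\tau_j)_{\mathbf X}\dd t
=\int_0^T(\pi_j,\tilde\tau-\tau_j)_{\mathbf X}\dd t\le0 .
\]
The only nonlinear term on the left is
$\frac12\|\tau_j(T)\|_{\mathbf X}^2-\frac12\|\tau_0\|_{\mathbf X}^2$, which is weakly
lower semicontinuous. Hence
$\int_0^T(\ell-\dot\tau,\tilde\tau-\tau)_{\mathbf X}\dd t\le0$. We conclude by taking
$\tilde\tau=\zeta$ on an arbitrary measurable set and $\tilde\tau=\tau$ elsewhere, with
$\zeta$ in a countable dense subset of $\Sigma$.\qed

\end{document}
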